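\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Us}{\mathcal{U}}
\newcommand{\Pol}{\mathit{Pol}(\Cs)}
\newcommand{\coPol}{\mathit{co\text{-}Pol}(\Cs)}
\newcommand{\UPol}{\mathit{UPol}(\Cs)}
\newcommand{\APol}{\mathit{APol}(\Cs)}
\newcommand{\WAPol}{\mathit{WAPol}(\Cs)}
\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gJ}{\mathrel{\mathscr{J}}}
\newcommand{\leR}{\leqslant_{\mathscr{R}}}
\newcommand{\leL}{\leqslant_{\mathscr{L}}}
\newcommand{\leJ}{\leqslant_{\mathscr{J}}}
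\newcommand{\ltR}{<_{\mathscr{R}}}
\newcommand{\ltL}{<_{\mathscr{L}}}
\newcommand{\ltJ}{<_{\mathscr{J}}}
\newcommand{\inv}{^{-1}}

\title{A short proof of the characterization\\ of unambiguous polynomial closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun characterized the unambiguous polynomial closure $\UPol$ of an
arbitrary prevariety $\Cs$ by an equation on finite monoids. Their theorem reduces
$\UPol$-membership to $\Cs$-membership, and shows that left and right deterministic
concatenations, even of a restricted kind, generate all of $\UPol$. We give a short,
self-contained proof of the full theorem. Its difficult direction comes down to a single
identity between the languages $\{w \mid s\alpha(w)t=m\}$ associated with a morphism
$\alpha$. The equality $\UPol=\Pol\cap\coPol$ follows without any prior result on
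polynomial closure. We also give a short proof of their covering algorithm for $\UPol$
when $\Cs$ is finite.
\end{abstract}

\section{Introduction}

A standard way to understand a class of regular languages is to solve its
\emph{membership problem}, that is, to decide whether a given regular language lies in
the class. The model is Sch\"utzenberger's theorem on star-free languages~\cite{Sch65},
which turns this question into a test on the syntactic monoid. Many classes arise by
applying an \emph{operator} to a simpler class $\Cs$. One then wants a single theorem
about the operator, valid for all reasonable $\Cs$. The basic example is the polynomial
closure $\Pol$, generated from $\Cs$ by unions and marked concatenations $KaL$.

\paragraph{Unambiguous closure.}
The class $\UPol$ is obtained by allowing only disjoint unions, and only those products
$KaL$ whose words factorize in a single way. Its study goes back to
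Sch\"utzenberger~\cite{Sch76}. For varieties of languages, it was described
algebraically by Pin~\cite{Pin80} and by Pin, Straubing and Th\'erien~\cite{PST88}.
Part of this theory was later simplified with linear representations~\cite{AMSV09}.
Pin and Weil~\cite{PW97} identified $\UPol$ with $\Pol\cap\coPol$, and Almeida,
Barto\v{n}ov\'a, Kl\'ima and Kunc~\cite{ABKK15} reduced membership for this class to
$\Cs$-membership.

The most general statement is due to Place and Zeitoun~\cite{PZ18a,PZ23}. It only asks
that $\Cs$ be a \emph{prevariety}, and it characterizes $\UPol$ by the equation
$s^{\omega+1}=s^\omega ts^\omega$, for pairs $(s,t)$ that $\Cs$ cannot tell apart. It
also shows that $\UPol$ equals two classes defined by deterministic concatenations,
$\APol$ and $\WAPol$. Their proof passes to a quotient of the recognizing monoid and
constructs partitions of its fibers that are ``safe'' for a given context. It proceeds
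by induction on three parameters, with cases governed by two notions of stability. A
second induction of the same shape solves separation and covering for finite $\Cs$.

\paragraph{Contributions.}
We reprove this characterization in full (Theorem~\ref{thm:main}). Given a morphism
$\alpha:A^*\to M$, we work with the languages
\[
  L(s,m,t)=\{w\in A^*\mid s\alpha(w)t=m\}\qquad (s,m,t\in M).
\]
If $s$, $m$ and $t$ lie in the same $\mathscr{J}$-class, the equation forces $L(s,m,t)$
into $\Cs$. Otherwise, cutting each word at one letter expresses $L(s,m,t)$ through
simpler languages of the same family. This is identity~\eqref{eq:cut}. The point is to
fix the \emph{result} $m$ and to use it as the main induction parameter. The quotient
monoid, the safe partitions and the stability conditions are then unnecessary. The rest
of the argument shortens as well.
\begin{itemize}
\item The equation comes in two versions, one for $\Cs$-pairs and one for their
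  transitive closure. Their equivalence needs a separate induction in~\cite{PZ23}. Here
  it is an instance of the base case.
\item One pumping argument shows that the equation is necessary for both $\UPol$ and
  $\Pol\cap\coPol$. Unlike~\cite{PZ23}, we use neither the characterization of
  $\Pol$~\cite{PZ19} nor its closure under intersection~\cite{Arfi91}.
\item For covering (Theorem~\ref{thm:cov}), soundness follows from the same base case.
  Completeness takes an induction on one parameter and the pigeonhole principle.
\end{itemize}
The proofs rely only on textbook facts, recalled in Section~\ref{sec:prelim}. We do not
revisit the applications to logic given in~\cite{PZ23}.

Several ingredients are borrowed. Induction on the $\mathscr{J}$-class of the result is
the scheme of~\cite{Sch65}. Cutting a word where an $\mathscr{R}$-class changes is
classical, see for instance~\cite{TW98,KW12}. The computation in Lemma~\ref{lem:base} is
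a streamlined form of the base case in~\cite{PZ23}. It also reflects the description of
locally trivial congruences due to Krohn, Rhodes and Tilson~\cite{KRT68} (see
\cite[Section~3]{AMSV09}). Contradicting unambiguity by duplicating a factor is an old
device, also used in~\cite{PZ23}. For covering, we cut at the same kind of positions
as~\cite{PZ23}, and pumping blocks is familiar from separation by unambiguous
languages~\cite{PRZ13}. What we have not found in earlier work is the proof of the
general theorem from identity~\eqref{eq:cut}.

\paragraph{Organization of the paper.}
Sections~\ref{sec:prelim}, \ref{sec:op} and~\ref{sec:rel} contain the definitions.
Section~\ref{sec:main} states and proves the characterization. Section~\ref{sec:cov}
treats covering and separation, and is not needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

The terminology is that of~\cite{PZ23}. Throughout, $A$ is a finite alphabet.

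\paragraph{Classes.}
A \emph{prevariety} is a set of regular languages over $A$ that contains $\emptyset$ and
is closed under union, complement and the quotients
$L\mapsto u\inv Lv\inv=\{w\mid uwv\in L\}$, for $u,v\in A^*$. From now on,
\emph{$\Cs$ is a fixed prevariety}.

\paragraph{Finite monoids and morphisms.}
For a finite monoid $M$, we denote by $\omega\geq1$ any integer such that $s^\omega$ is
idempotent for all $s\in M$. The element $s^\omega$ does not depend on this choice.
Green's preorders are defined by $s\leR t$ if $s\in tM$, by $s\leL t$ if $s\in Mt$, and
by $s\leJ t$ if $s\in MtM$. Their strict versions are $\ltR,\ltL,\ltJ$, and the
associated equivalences are $\gR,\gL,\gJ$. We use one standard fact about them
(see~\cite{Pin86}).

\begin{lem}\label{lem:green}
In a finite monoid, $s\ltR t$ implies $s\ltJ t$, and $s\ltL t$ implies $s\ltJ t$.
\end{lem}

A morphism $\alpha:A^*\to M$ \emph{recognizes} the languages $\alpha\inv(F)$ for
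$F\subseteq M$. Along with a language, it recognizes its complement and its quotients. A
regular language $L$ is recognized by its \emph{syntactic morphism}, a computable
surjective morphism $\alpha:A^*\to M$ onto a finite monoid. Two elements $x,y$ of this
monoid are equal as soon as $pxq\in\alpha(L)\Leftrightarrow pyq\in\alpha(L)$ for all
$p,q\in M$.

\paragraph{Decision problems.}
Let $\Ds$ be a class of languages. A language $K$ \emph{separates} $L_0$ from $L_1$ if it
includes $L_0$ and is disjoint from $L_1$. A \emph{$\Ds$-cover} of $L$ is a finite subset
of $\Ds$ whose union includes $L$. On regular inputs, \emph{$\Ds$-membership} asks
whether $L\in\Ds$, and \emph{$\Ds$-separation} asks whether some $K\in\Ds$ separates
$L_0$ from $L_1$. Finally, \emph{$\Ds$-covering} asks, given $L_0,L_1,\dots,L_k$, whether
$L_0$ has a $\Ds$-cover each member of which is disjoint from one of $L_1,\dots,L_k$. If
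$\Ds$ is closed under finite unions, separation is the case $k=1$.

\paragraph{$\Ds$-morphisms.}
A \emph{$\Ds$-morphism} is a surjective morphism from $A^*$ onto a finite monoid that
recognizes only languages of $\Ds$.

\begin{lem}\label{lem:morph}
If $\Ds$ is a prevariety, any finitely many languages of $\Ds$ are recognized by a common
$\Ds$-morphism.
\end{lem}

\begin{proof}
The given languages are regular, so they have finitely many quotients. Declare two words
equivalent when they belong to the same quotients. This is a congruence of finite index,
and its classes are Boolean combinations of quotients, so they lie in $\Ds$. Take the
projection onto the quotient monoid.
\end{proof}

\section{Operators}\label{sec:op}

Let $K,L\subseteq A^*$ and $a\in A$. The marked concatenation $KaL$ is
\begin{itemize}
\item \emph{unambiguous} if each of its words has only one factorization $uav$ with
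  $u\in K$ and $v\in L$;
\item \emph{left deterministic} if $K\cap KaA^*=\emptyset$, and \emph{right
  deterministic} if $L\cap A^*aL=\emptyset$;
\item \emph{left} (resp.\ \emph{right}) \emph{$\Cs$-deterministic} if $K\subseteq K'$ and
  $L\subseteq L'$ for some $K',L'\in\Cs$ such that $K'aL'$ is left (resp.\ right)
  deterministic.
\end{itemize}
Each of these three conditions implies the one above it. The class $\Pol$ is the closure
of $\Cs$ under union and marked concatenation, and $\coPol$ consists of the complements
of its languages. The classes $\UPol$, $\APol$ and $\WAPol$ are the closures of $\Cs$
under disjoint union and under the marked concatenations that are, respectively,
unambiguous, left or right deterministic, and left or right $\Cs$-deterministic.

A \emph{monomial} is an expression $H_0a_1H_1\cdots a_nH_n$ with $n\geq0$, letters $a_i$
and \emph{components} $H_i\in\Cs$. A \emph{parse} of a word is a factorization
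$w_0a_1w_1\cdots a_nw_n$ of it with $w_i\in H_i$. The $n$ displayed letters are said to
be \emph{marked}. A monomial is \emph{unambiguous} if no word has two parses. Let $\Us$
be the class of finite unions of unambiguous monomials.

Concatenation distributes over union, so $\Pol$ consists of the finite unions of
monomials. Moreover, if $KaL$ is unambiguous and $K'\subseteq K$, $L'\subseteq L$ are
unambiguous monomials, then $K'aL'$ is an unambiguous monomial. Hence
\begin{equation}\label{eq:incl}
  \WAPol\subseteq\APol\subseteq\UPol\subseteq\Us\subseteq\Pol.
\end{equation}

\section{Canonical relations associated to morphisms}\label{sec:rel}

Let $\alpha:A^*\to M$ be a surjective morphism onto a finite monoid, and let $s,t\in M$.
We call $(s,t)$ a \emph{$\Cs$-pair} if no language of $\Cs$ separates $\alpha\inv(s)$
from $\alpha\inv(t)$. We write $s\sim_\Cs t$ if $s\in F\Leftrightarrow t\in F$ holds for
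every $F\subseteq M$ with $\alpha\inv(F)\in\Cs$.

\begin{lem}\label{lem:pairs}
Let $(s,t)$ be a $\Cs$-pair. Then:
\begin{enumerate}
\item[(a)] $s\sim_\Cs t$;
\item[(b)] $(psq,ptq)$ is a $\Cs$-pair for all $p,q\in M$;
\item[(c)] for every $\Cs$-morphism $\eta$, there are $u\in\alpha\inv(s)$ and
  $v\in\alpha\inv(t)$ with $\eta(u)=\eta(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
If one of the claims failed, a language of $\Cs$ would separate $\alpha\inv(s)$ from
$\alpha\inv(t)$. For~(a), take $\alpha\inv(F)$ or its complement, where $F$ witnesses
$s\not\sim_\Cs t$. For~(b), take $x\inv Ky\inv$, where $\alpha(x)=p$, $\alpha(y)=q$ and
$K\in\Cs$ separates $\alpha\inv(psq)$ from $\alpha\inv(ptq)$. For~(c), take
$\eta\inv(\eta(\alpha\inv(s)))$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $F\subseteq M$ be such that $y\in F$ whenever $x\in F$ and $(x,y)$ is a $\Cs$-pair.
Then $\alpha\inv(F)\in\Cs$.
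\end{lem}

\begin{proof}
For $x\in F$ and $y\notin F$, choose $K_{x,y}\in\Cs$ separating $\alpha\inv(x)$ from
$\alpha\inv(y)$. Then $\alpha\inv(F)=\bigcup_{x\in F}\bigcap_{y\notin F}K_{x,y}$.
\end{proof}

\section{Algebraic characterization of unambiguous polynomial closure}\label{sec:main}

Given $\alpha:A^*\to M$, recall that $L(s,m,t)=\{w\in A^*\mid s\alpha(w)t=m\}$. The
equivalence of the first five conditions below is the theorem of Place and
Zeitoun~\cite[Section~7]{PZ23}. The sixth appears along the way.

\begin{theorem}\label{thm:main}
Let $\Cs$ be a prevariety. For a surjective morphism $\alpha:A^*\to M$ onto a finite
monoid, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\alpha$ is a $\UPol$-morphism.
\item[(ii)] $\alpha$ is an $\APol$-morphism.
\item[(iii)] $\alpha$ is a $\WAPol$-morphism.
\item[(iv)] $s^{\omega+1}=s^\omega ts^\omega$ for all $\Cs$-pairs $(s,t)$.
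\item[(v)] $s^{\omega+1}=s^\omega ts^\omega$ whenever $s\sim_\Cs t$.
\item[(vi)] $L(s^\omega,s^{\omega+1},s^\omega)\in\Cs$ for all $s\in M$.
\end{enumerate}
\end{theorem}

The theorem rests on two propositions. In both, $\alpha:A^*\to M$ is a surjective
morphism onto a finite monoid.

\begin{prop}[Necessity]\label{prop:nec}
Let $F\subseteq M$ be such that $L=\alpha\inv(F)$ belongs to $\Us$ or to
$\Pol\cap\coPol$. For every $\Cs$-pair $(s,t)$ and all $p,q\in M$,
\[
  ps^{\omega+1}q\in F\iff ps^\omega ts^\omega q\in F.
\]
\end{prop}

\begin{prop}[Sufficiency]\label{prop:suf}
Assume that (iv) holds, and let $s,m,t\in M$. Then $L(s,m,t)\in\WAPol$. If $s\gR m$ and
$t\gL m$, then in fact $L(s,m,t)\in\Cs$.
\end{prop}

We derive the theorem and its consequences first, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from~\eqref{eq:incl}. For
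(i)$\Rightarrow$(iv), apply Proposition~\ref{prop:nec} with $F=\{s^{\omega+1}\}$ and
$p=q=1$. For (iv)$\Rightarrow$(iii), note that $\alpha\inv(F)$ is the disjoint union of
the languages $L(1,m,1)$ for $m\in F$, and apply Proposition~\ref{prop:suf}.

The same proposition gives (iv)$\Rightarrow$(vi), since $s^\omega\gR s^{\omega+1}$ and
$s^\omega\gL s^{\omega+1}$. Condition~(vi) says that the set
$F=\{t\mid s^\omega ts^\omega=s^{\omega+1}\}$ satisfies $\alpha\inv(F)\in\Cs$. As
$s\in F$, this gives~(v). Finally, (v)$\Rightarrow$(iv) by Lemma~\ref{lem:pairs}(a).
\end{proof}

\begin{cor}\label{cor:classes}
We have $\WAPol=\APol=\UPol=\Pol\cap\coPol$, and this class is a prevariety. A regular
language belongs to it if and only if its syntactic morphism satisfies the conditions of
Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
Let $L$ belong to $\Us$ or to $\Pol\cap\coPol$. By Proposition~\ref{prop:nec}, its
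syntactic morphism satisfies~(iv), hence~(iii). So $L$, its complement and its quotients
all belong to $\WAPol$. In view of~\eqref{eq:incl}, the classes $\WAPol$, $\APol$,
$\UPol$, $\Us$ and $\Pol\cap\coPol$ therefore coincide, and are closed under complement
and quotients. Closure under union is clear for $\Us$. We have also shown the ``only if''
part of the last claim, and the ``if'' part follows from~(i).
\end{proof}

\begin{cor}\label{cor:memb}
If $\Cs$-membership is decidable, so is $\UPol$-membership.
\end{cor}

\begin{proof}
Compute the syntactic morphism $\alpha:A^*\to M$ of the input and check~(vi). This takes
$|M|$ membership tests for $\Cs$, all on languages recognized by $\alpha$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
If $L\in\Us$, write $L$ as a finite union of unambiguous monomials. Otherwise, write both
$L$ and its complement as finite unions of monomials. Let $k\geq 1$ exceed the number of
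marked letters of each of these monomials, and let $\eta:A^*\to N$ be a $\Cs$-morphism
recognizing all their components. Choose $\omega$ suitable for both $M$ and $N$.

Lemma~\ref{lem:pairs}(c) provides $u_0\in\alpha\inv(s)$ and $v_0\in\alpha\inv(t)$ with
$\eta(u_0)=\eta(v_0)$. Put $u=u_0^\omega$ and $v=v_0u_0^{\omega-1}$, so that
$\eta(u)=\eta(v)$ is idempotent. Pick $x\in\alpha\inv(p)$ and $y\in\alpha\inv(sq)$. For
all $i,j\geq1$,
\[
  \alpha(xu^iy)=ps^{\omega+1}q\qquad\text{and}\qquad
  \alpha(xu^ivu^jy)=ps^\omega ts^\omega q.
\]
In a parse, call an occurrence of $u$ or $v$ \emph{free} if it contains no marked letter.
Among $k$ consecutive copies of $u$, at least one is free. A free occurrence lies within
a single factor $w_i$, and replacing it by any word of $\{u,v\}^+$ preserves $\eta(w_i)$.
Such a replacement therefore yields a parse of the new word, for the same monomial.

Assume that $ps^{\omega+1}q\in F$. Parse $xu^ky\in L$ and replace a free copy of $u$ by
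$uvu$. The new word is in $L$, so $ps^\omega ts^\omega q\in F$. If $L\notin\Us$, the same
argument for the complement of $L$ gives the converse.

It remains to prove the converse when $L\in\Us$. Assume that $ps^\omega ts^\omega q\in F$,
and parse $xu^kvu^ky\in L$ with an unambiguous monomial. Choose a free copy of $u$ on each
side of $v$. Suppose that $v$ is not free. Then these two copies lie in different factors
$w_i$ and $w_j$. The word $xu^kvu^kvu^ky$ can be obtained by replacing either copy with a
suitable word of $u^+vu^+$. This gives two parses of it, and they differ because only one
of them has lengthened $w_i$. This contradicts unambiguity. So $v$ is free, and replacing
it by $u$ gives $xu^{2k+1}y\in L$, that is, $ps^{\omega+1}q\in F$.
\end{proof}

\subsection{Sufficiency}

Assume that (iv) holds. For $s\in M$, let $P_s=\{w\in A^*\mid s\alpha(w)\gR s\}$. This
language contains $\varepsilon$ and is closed under taking prefixes.

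\begin{lem}\label{lem:base}
Each $P_s$ belongs to $\Cs$. So does $L(s,m,t)$ when $s\gR m$ and $t\gL m$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:closed}, so let $(x,y)$ be a $\Cs$-pair. For every $r\in M$, the
pair $(xr,yr)$ is a $\Cs$-pair too, whence $(xr)^{\omega+1}=(xr)^\omega yr(xr)^\omega$.
Multiplying on the left by $s$, we see that
\begin{equation}\label{eq:key}
  sxr=s\quad\text{implies}\quad s=syr(xr)^\omega.
\end{equation}
In particular, $sx\gR s$ implies $sy\gR s$. Thus $P_s\in\Cs$.

For the second claim, write $s=mq$ and $t=pm$, and let $r=pmq=tq=ps$. If $sxt=m$, then
$sxr=mq=s$ and $rxt=pm=t$. By~\eqref{eq:key},
\[
  m=sxt=syr(xr)^\omega xt=sy(rx)^{\omega+1}t=syt.
\]
Thus $L(s,m,t)\in\Cs$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
We show that $L(s,m,t)\in\WAPol$ by downward induction on the $\mathscr{J}$-class of $m$
and, for fixed $m$, by induction on $|sM|+|Mt|$.

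If $L(s,m,t)$ is empty, or if $s\gR m$ and $t\gL m$, then it belongs to $\Cs$. Otherwise,
$m\ltR s$ or $m\ltL t$. Condition~(iv) and the definition of $\WAPol$ are left-right
symmetric, so we may assume that $m\ltR s$.

Classify the words $w\in L(s,m,t)$ by their longest prefix $u$ in $P_s$, and let
$r=s\alpha(u)$. Either $w=u$, and then $rt=m$. Or $w=uav$ for a letter $a$, and then
$r\alpha(a)\ltR s$ and $v\in L(r\alpha(a),m,t)$. This gives
\begin{equation}\label{eq:cut}
  L(s,m,t)\;=\biguplus_{\substack{r\gR s\\ rt=m}}L(s,r,1)
  \;\;\uplus\biguplus_{\substack{r\gR s,\ a\in A\\ r\alpha(a)\ltR s}}
  L(s,r,1)\;a\;L(r\alpha(a),m,t).
\end{equation}
Indeed, each term on the right is included in $L(s,m,t)$. The terms are disjoint because,
for a word in any of them, the prefix taken from $L(s,r,1)$ is its longest prefix
in~$P_s$.

All the languages $L(\cdot,\cdot,\cdot)$ on the right belong to $\WAPol$ by induction.
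For $L(s,r,1)$, we have $m\ltR r$, hence $m\ltJ r$ by Lemma~\ref{lem:green}. For
$L(r\alpha(a),m,t)$, the element $m$ is unchanged and $|r\alpha(a)M|<|sM|$.

Finally, the marked concatenations in~\eqref{eq:cut} are left $\Cs$-deterministic. The
left factor $L(s,r,1)$ is included in $K=P_s\setminus P_sa\inv$, which belongs to $\Cs$
by Lemma~\ref{lem:base}. Since $P_s$ is closed under prefixes, no word of $KaA^*$ is in
$P_s$, so $K\cap KaA^*=\emptyset$. Hence $L(s,m,t)\in\WAPol$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} and of its corollaries.

\section{Covering and separation for unambiguous polynomial closure}\label{sec:cov}

In this section, $\Cs$ is \emph{finite}. By Lemma~\ref{lem:morph}, there is a
$\Cs$-morphism $\eta:A^*\to N$ recognizing all languages of $\Cs$. We fix it.

\subsection{Characterization of optimal imprints}

We use the framework of~\cite{PZ18b}. Let $R$ be a finite semiring with idempotent
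addition, ordered by $r\leq r'$ if $r+r'=r'$. A \emph{multiplicative rating map} is a
semiring morphism $\rho:2^{A^*}\to R$, where languages are added by union and multiplied
by concatenation. Such a map is increasing. The \emph{pointed optimal imprint} is the set
\[
  \Ps=\{(n,r)\in N\times R\mid\text{every $\UPol$-cover of $\eta\inv(n)$ has a member
  $K$ with $r\leq\rho(K)$}\}.
\]
In~\cite{PZ23}, this set is defined through covers whose imprint
$\{r\mid r\leq\rho(K)\text{ for some member }K\}$ is least. The two definitions agree,
since the least imprint is the intersection of all imprints. A set $S\subseteq N\times R$
is \emph{saturated} if it obeys the following rules.
\begin{enumerate}
\item $(\eta(w),\rho(\{w\}))\in S$ for all $w\in A^*$.
\item If $(n,r)\in S$ and $r'\leq r$, then $(n,r')\in S$.
\item $S$ is closed under componentwise multiplication.
\item If $(e_1,f_1),(e_2,f_2)\in S$ are multiplicatively idempotent and $s\in N$
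  satisfies $e_1\leR se_2$ and $e_2\leL e_1s$, then
  $(e_1se_2,\,f_1\rho(\eta\inv(s))f_2)\in S$.
\end{enumerate}

\begin{theorem}[{\cite[Section~8]{PZ23}}]\label{thm:cov}
For every multiplicative rating map $\rho$, the set $\Ps$ is the least saturated subset
of $N\times R$.
\end{theorem}

If $\eta$ takes a single value $\eta(K)$ on a nonempty language $K$, we write
$[K]=(\eta(K),\rho(K))$. Given a saturated set $S$, we call $K$ \emph{good} if $[K]$ is
defined and belongs to $S$. By rules 1 and~3, singletons are good, and so are
concatenations of good languages.

\begin{prop}[Soundness]\label{prop:sound}
The set $\Ps$ is saturated.
\end{prop}

\begin{prop}[Completeness]\label{prop:compl}
Let $S$ be saturated. For every $n\in N$, the language $\eta\inv(n)$ is a finite union of
good languages of $\UPol$.
\end{prop}

Theorem~\ref{thm:cov} follows. Indeed, if $S$ is saturated and $(n,r)\in\Ps$, then
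$r\leq\rho(K)$ for some good $K\subseteq\eta\inv(n)$, and $(n,r)\in S$ by rule~2.

\begin{cor}\label{cor:cov}
If $\Cs$ is a finite prevariety, covering and separation are decidable for $\UPol$.
\end{cor}

\begin{proof}
Let $\beta:A^*\to Q$ be a morphism into a finite monoid recognizing the inputs
$L_0,\dots,L_k$, and let $\rho(K)=\beta(K)\in 2^Q$. The pairs in rule~1 and the sets
$\rho(\eta\inv(s))$ can be read off the image of $(\eta,\beta)$. So Theorem~\ref{thm:cov}
lets us compute $\Ps$. We claim that the required cover exists if and only if there is no
$(n,r)\in\Ps$ such that $r$ meets all of $\beta(L_0),\dots,\beta(L_k)$.

If the cover exists, add to it the complement of its union. This is a $\UPol$-cover of
$A^*$ in which no member meets all of $L_0,\dots,L_k$, so there is no such pair.
Conversely, assume that there is no such pair, and cover $A^*$ by good languages, using
Proposition~\ref{prop:compl} with $S=\Ps$. None of them meets all of $L_0,\dots,L_k$, so
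those that meet $L_0$ form the required cover.
\end{proof}

\subsection{Soundness}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Let $\alpha:A^*\to M$ range over the $\UPol$-morphisms that recognize all languages of
$\Cs$. For each of them, $\eta=\pi\circ\alpha$ for a surjective morphism $\pi:M\to N$. Let
\[
  S_\alpha=\{(\pi(m),r)\mid m\in M,\ r\leq\rho(\alpha\inv(m))\}.
\]
Then $\Ps=\bigcap_\alpha S_\alpha$. On the one hand, the languages $\alpha\inv(m)$ with
$\pi(m)=n$ form a $\UPol$-cover of $\eta\inv(n)$. On the other hand, the members of any
$\UPol$-cover of $\eta\inv(n)$ are recognized by a single $\alpha$, by
Corollary~\ref{cor:classes} and Lemma~\ref{lem:morph}. Each $\alpha\inv(m)$ with
$\pi(m)=n$ is then included in one of these members.

It thus suffices to show that each $S_\alpha$ is saturated. Rules 1, 2 and~3 are clear.
For rule~4, choose $g_i\in M$ with $\pi(g_i)=e_i$ and $f_i\leq\rho(\alpha\inv(g_i))$.
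Replacing $g_i$ by $g_i^\omega$, we may assume that it is idempotent. Pick
$x\in\pi\inv(s)$ and let $m=g_1xg_2$. As $e_1\leR se_2$, some $z\in M$ satisfies
$\pi(g_1)=\pi(xg_2z)$. Since $\eta$ recognizes all of $\Cs$, it follows that
$g_1\sim_\Cs xg_2z$. Condition~(v) gives $g_1=g_1xg_2zg_1=mzg_1$, so $g_1\gR m$. Dually,
$g_2\gL m$.

By Lemma~\ref{lem:base}, $L(g_1,m,g_2)$ belongs to $\Cs$, and is therefore recognized by
$\eta$. It meets $\eta\inv(s)$, so it includes $\eta\inv(s)$. Hence
$\alpha\inv(g_1)\,\eta\inv(s)\,\alpha\inv(g_2)\subseteq\alpha\inv(m)$. Applying $\rho$
gives rule~4, because $\pi(m)=e_1se_2$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Proposition~\ref{prop:compl}]
We use downward induction on the $\mathscr{J}$-class of $n$. If $n\gJ 1$, then $n\gR 1$
and $n\gL 1$ by Lemma~\ref{lem:green}. Rule~4, with both idempotents equal to $(1,1)$,
shows that $\eta\inv(n)$ itself is good.

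Otherwise, $H=\{w\mid n\ltJ\eta(w)\}$ contains $\varepsilon$. By induction, $H$ is the
union of a finite set $\mathbf{H}$ of good languages of $\UPol$. A \emph{left block} is a
language $Ua$ with $U\in\mathbf{H}$, $a\in A$ and $\eta(Ua)\gJ n$. A \emph{right block}
is a language $aU$ with $U\in\mathbf{H}$, $a\in A$ and $\eta(aU)\gJ n$. Blocks are good.
For a left block, $UaA^*$ is disjoint from $H$, hence from $U$. So $UaK\in\UPol$ whenever
$K\in\UPol$, and the dual statement holds for right blocks.

Let $k=|S|$ and $w\in\eta\inv(n)$. If a factor of $w$ is not in $H$, then its shortest
prefix outside $H$ lies in a left block, and its shortest suffix outside $H$ lies in a
right block. Remove from $w$ such a prefix $k$ times, and then such a suffix $k$ times,
stopping early if what remains is in $H$. This places $w$ in a language
\[
  K=B_1\cdots B_p\;Y\;B'_q\cdots B'_1\qquad(p,q\leq k),
\]
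where the $B_i$ are left blocks and the $B'_i$ are right blocks. Here, either
$Y\in\mathbf{H}$, or $p=q=k$ and $Y$ is a fiber of $\eta$. There are finitely many such
languages $K$, and they belong to $\UPol$. Moreover $K\subseteq\eta\inv(n)$, since $\eta$
is constant on $K$. It remains to see that $K$ is good, which is clear if
$Y\in\mathbf{H}$.

Assume that $p=q=k$. Two of the $k+1$ elements $[B_1\cdots B_i]\in S$, for
$0\leq i\leq k$, are equal, say for the indices $i<j$. Let $X=B_1\cdots B_i$ and
$(e_1,f_1)=[B_{i+1}\cdots B_j]^\omega\in S$. Then
\[
  [X](e_1,f_1)=[X]\qquad\text{and}\qquad e_1\leR\eta(B_{i+1}).
\]
Dually, there are $X'=B'_{h}\cdots B'_1$ with $h<k$ and an idempotent $(e_2,f_2)\in S$
such that $(e_2,f_2)[X']=[X']$ and $e_2\leL\eta(B'_{h+1})$. Write $K=XZX'$ with
$Z=B_{i+1}\cdots B_kYB'_k\cdots B'_{h+1}$, and let $s=\eta(Z)$. Since
$n=\eta(X)e_1se_2\eta(X')$, we have
\[
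  n\leJ se_2\leR\eta(B_{i+1})\gJ n.
\]
Lemma~\ref{lem:green} gives $se_2\gR\eta(B_{i+1})$, whence $e_1\leR se_2$. Dually,
$e_2\leL e_1s$. By rules 4 and~3, the set $S$ contains
\[
  [X]\,\bigl(e_1se_2,\,f_1\rho(\eta\inv(s))f_2\bigr)\,[X']
  =\bigl(n,\,\rho(X\eta\inv(s)X')\bigr).
\]
As $K\subseteq X\eta\inv(s)X'$, rule~2 shows that $K$ is good.
\end{proof}

\section{Conclusion}

The difficult direction of the characterization of $\UPol$ reduces to
Lemma~\ref{lem:base} and identity~\eqref{eq:cut}. Unfolding this identity and its mirror
image produces a $\WAPol$ expression for any language of $\UPol$, directly from its
syntactic morphism. This morphism recognizes all the languages of $\Cs$ involved,
including those that certify determinism. It would be interesting to know whether the
finer operators of left, right and mixed polynomial closure~\cite{Pla22} can be treated
by similar identities.

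\end{document}
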